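\documentclass[onecolumn]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}

\newcommand{\E}{\mathrm E}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\mse}{\mathsf{mse}}
\newcommand{\mmse}{\mathsf{mmse}}
\newcommand{\GMI}{I_{\mathrm{GMI}}}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{A Short Proof That Rate Maximization and MSE Minimization Agree in Uniform Receiver Quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a Gaussian channel with a complex Gaussian codebook, a symmetric output quantizer, and a nearest neighbor decoder.
Zhou, Pang, and Zhang showed that the quantizer lowers the generalized mutual information (GMI) by $\log(1+\gamma\SNR)$, where $\SNR$ is the signal-to-noise ratio and $\gamma$ depends only on the quantizer.
For a uniform quantizer, they showed that one loading factor is both the unique maximizer of the GMI and the unique minimizer of the mean square error (MSE), and that $\gamma$ equals the normalized MSE at this point.
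Their proof expands the two criteria into sums, differentiates them, and quotes the strict convexity of the MSE from quantization theory.
We prove both results from the definition of the GMI, with no differentiation in the loading factor and no use of convexity.
Rescaling the quantizer output and rounding again shows that, at an optimum of either criterion, the quantization error is orthogonal to the output.
One integration by parts shows that this can happen for only one loading factor.
The same argument covers mid-tread quantizers and, for the underlying source quantization problem, generalized Gaussian inputs.
\end{abstract}

\tableofcontents

\section{Introduction}

\IEEEPARstart{A}{} digital receiver must match the range of its analog-to-digital converter to the strength of the incoming signal.
A narrow range clips the signal, and a wide one spaces the levels too far apart.
The compromise is usually set by minimizing the mean square error (MSE), although the purpose of the receiver is to support a high information rate.

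Zhou, Pang, and Zhang \cite{ZPZ} proved that, for a uniform quantizer in a standard transceiver, the two goals select the same range and that this range is unique.
Their proof finds the agreement by comparing two derivatives, and it takes the uniqueness from an earlier convexity theorem.
This paper gives a short proof of both facts that needs neither ingredient.

\subsection{Related Work on Achievable Rates with Quantized Outputs}

The rate in question is the generalized mutual information (GMI) \cite{GLT}.
Gaussian codebooks with nearest neighbor decoding were analyzed by Lapidoth \cite{Lapidoth96} for additive noise.
Zhang \cite{Zhang12} expressed the GMI of a nonlinear channel through its input-output correlation, and evaluated it for real channels with symmetric quantizers.
The links between the GMI, linear estimation, and Gaussian reverse channels are developed in \cite{GNND,Kramer}.
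For uniform quantizers, Bashar \emph{et al.} \cite{Bashar} reported, with numerical values, that MSE minimization and maximization of the Bussgang signal-to-distortion ratio lead to the same ratio.

The two results that we reprove are the rate formula \cite[Theorem 2]{ZPZ} and the consistency theorem \cite[Theorem 8]{ZPZ}.
The proof of the latter in \cite{ZPZ} has four parts.
It rewrites the quantizer moments as sums over the thresholds, differentiates these sums to show that the GMI and the MSE have the same stationary points, invokes convexity of the MSE to conclude that there is only one such point, and uses the limits of the GMI at zero and infinite gain to identify it as the maximum.

\subsection{Related Work on Optimal Uniform Quantizers}

Optimality conditions for scalar quantizers go back to Lloyd \cite{Lloyd} and Max \cite{Max}.
Bucklew and Gallagher \cite{BG80} showed that the error of an MSE-optimal uniform quantizer is orthogonal to its output.
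Uniqueness of the optimal step size is a separate matter.
For Gaussian input, \cite{ZPZ} takes it from Hui and Neuhoff \cite[Sec. V-A]{HN01}, through positivity of the second derivative of the MSE.
Na and Neuhoff \cite{NN18} proved convexity for an even number of levels and several densities, including the Gaussian, by the Euler--Maclaurin formula with bounds on the remainder.
They also showed that convexity fails for an odd number of levels.
For Gaussian input and an odd number of levels, von Berg \emph{et al.} \cite[Proposition 1]{vonBerg} recently proved that the MSE nevertheless has a single critical point.
The quantizers in the consistency theorem have an even number of levels.

A finite-dimensional relative of the consistency theorem appears in vector compression.
The point of a product grid that makes the smallest angle with a given vector is found by rounding a multiple of that vector \cite[Lemma 3.1]{Gao}, and a scale that minimizes the squared error yields such a point \cite{GainShape}.
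These statements concern a fixed vector and do not give uniqueness of the Gaussian step size.

\subsection{This Work}

\subsubsection{Problem}
We seek a proof of Theorems 2 and 8 of \cite{ZPZ}, under the same hypotheses, that starts from the definition of the GMI and includes the uniqueness of the optimal loading factor.

\subsubsection{Method}
Let $q_\ell$ be the uniform quantizer with step size $\ell$, and let $T$ be standard normal.
The rate is a decreasing function of
\begin{align}
\gamma(\ell)=\min_{c\in\mathbb R}\E\left[(T-c\,q_\ell(T))^2\right].
\end{align}
If $c_\ell$ denotes the minimizing coefficient, then
\begin{align}\label{introchain}
\mse(c_\ell\ell)\le\gamma(\ell)\le\mse(\ell),
\end{align}
and both inequalities are strict unless $c_\ell=1$.
It remains to show that $c_\ell=1$ has only one solution.
After an integration by parts, this equation says that a fixed function, nonnegative in the granular region and negative in the overload region, has zero integral against a Gaussian weight.
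A function with one change of sign can do so for only one width of the Gaussian.

Several of these ideas are known.
The two inequalities in (\ref{introchain}) are the two steps of Lloyd's iteration \cite{Lloyd}, restricted to equispaced levels, and the same reasoning underlies \cite{Gao,GainShape}.
The right-hand inequality also appears as \cite[Proposition 5]{ZPZ}.
The sign argument is the simplest case of the variation diminishing property of the exponential kernel \cite{Karlin}.
The step that we have not seen elsewhere is the identity (\ref{parts}), which turns an oscillating integrand into one with a single change of sign.

\subsubsection{Summary of Contribution}
\begin{itemize}
\item
In Secs. II and III, we derive the rate formula for all symmetric quantizers.
Two standard least squares arguments replace the calculations that \cite{ZPZ} refers to the appendices of \cite{Zhang12}.
\item
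In Sec. IV, we prove the consistency theorem from two short lemmas.
This is the main simplification: the lemmas take the place of Appendices A--D of \cite{ZPZ} in that proof, and also of the convexity theorem.
\item
In Sec. V, which is not needed for the main proof, we show that the rate is strictly monotone on each side of the optimum, and we extend the argument to other quantizers and inputs.
\end{itemize}

\emph{Notation}:
Logarithms are natural.
The standard normal density is $\phi$, and $Q(x)=\int_x^\infty\phi(t)\dd t$, with $\phi(\infty)=Q(\infty)=0$.
Unless stated otherwise, $T\sim\mathcal N(0,1)$.
We write $\mathcal N_{\mathbb C}(\mu,v)$ for the distribution on $\mathbb C$ with density $(\pi v)^{-1}e^{-|x-\mu|^2/v}$, and a bar denotes complex conjugation.

\section{Preliminaries}

\subsection{The Transceiver Model}

The model is that of \cite{ZPZ}.
Codeword symbols are independent copies of $X\sim\mathcal N_{\mathbb C}(0,\sigma_x^2)$.
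The channel is memoryless, and the signal before quantization is $V=hX+Z$, where $h\in\mathbb C$ is fixed and $Z\sim\mathcal N_{\mathbb C}(0,\sigma^2)$ is independent of $X$.
Put $\SNR=|h|^2\sigma_x^2/\sigma^2$ and $\sigma_v^2=(|h|^2\sigma_x^2+\sigma^2)/2$.
Then $V=\sigma_v(T_1+\mathrm jT_2)$ with $T_1,T_2$ independent and standard normal, and the decoder observes
\begin{align}\label{channel}
Y=q(T_1)+\mathrm j\,q(T_2).
\end{align}
The gain control of the receiver is absorbed into the thresholds of $q$.

\subsubsection{Decoder}
Given $Y_1,\ldots,Y_N$, the nearest neighbor decoder returns a message $m$ whose codeword minimizes $\sum_{n=1}^N|Y_n-aX_n(m)|^2$.
The factor $a\in\mathbb C$ is a design parameter.

\subsubsection{Quantizers}
A \emph{symmetric quantizer} has thresholds $0=\ell_0<\ell_1<\cdots<\ell_K=\infty$ and levels $y_1,\ldots,y_K\ge0$, not all zero, and is given by
\begin{align}
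q(t)=y_k\,\mathrm{sgn}(t),\qquad \ell_{k-1}\le|t|<\ell_k.
\end{align}
Its resolution is $b=\log_2(2K)$ bits.
The \emph{uniform quantizer} $q_\ell$ with step size $\ell>0$ has $\ell_k=k\ell$ for $k<K$ and $y_k=(k-\frac12)\ell$ for $k\le K$.
Its loading factor is $L=K\ell$, so optimizing $L$ is the same as optimizing $\ell$.
Note that $q_\ell(t)$ is a point of $\{\pm y_1,\ldots,\pm y_K\}$ nearest to $t$ for $t\ne0$, and that $q_\ell(\ell t)=\ell q_1(t)$.
The normalized MSE and its optimal value are
\begin{align}
\mse(\ell)=\E\left[(T-q_\ell(T))^2\right],\qquad \mmse=\inf_{\ell>0}\mse(\ell).
\end{align}

\subsection{The GMI of a Gaussian Codebook}

With the factor $a$ optimized, the GMI is defined by
\begin{align}\label{GMIdef}
\GMI=\sup_{a\in\mathbb C,\;s\ge0}\E\left[\log\frac{e^{-s|Y-aX|^2}}{\E\left[e^{-s|Y-aX'|^2}\,\middle|\,Y\right]}\right],
\end{align}
where $X'$ is a copy of $X$ independent of $(X,Y)$.
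At every rate below $\GMI$, with a suitable $a$, the error probability averaged over the codebook tends to zero as $N\to\infty$ \cite{GLT}.
As in \cite{ZPZ}, this coding theorem is the reason for calling (\ref{GMIdef}) an achievable rate.
It plays no part in the proofs.

The following formula is due to Zhang \cite{Zhang12}.
We include a proof, which uses the reverse channel form of the GMI (cf. \cite{Kramer}).

\textbf{Proposition 1}:
\emph{Let $X\sim\mathcal N_{\mathbb C}(0,\sigma_x^2)$ and $0<\E[|Y|^2]<\infty$, and suppose that}
\begin{align}
\Delta:=\frac{\left|\E[X\overline Y]\right|^2}{\sigma_x^2\,\E[|Y|^2]}<1.
\end{align}
\emph{Then $\GMI=-\log(1-\Delta)$, and the supremum is attained with $a=\E[\overline XY]/\sigma_x^2$.}

\begin{IEEEproof}
Let $p$ be the density of $X$.
The ratio in (\ref{GMIdef}) equals $r(X|Y)/p(X)$, where $r(\cdot|y)$ is the probability density proportional to $p(x)e^{-s|y-ax|^2}$.
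Completing the square shows that this is the density of $\mathcal N_{\mathbb C}(\beta y,v)$, with $v=\sigma_x^2/(1+s|a|^2\sigma_x^2)$ and $\beta=sv\overline a$.
The expectation in (\ref{GMIdef}) is therefore
\begin{align}
\log\frac{\sigma_x^2}{v}+1-\frac{\E[|X-\beta Y|^2]}{v}
\le\log\frac{\sigma_x^2}{v}+1-\frac{\sigma_x^2(1-\Delta)}{v}
\le-\log(1-\Delta).
\end{align}
The first inequality holds because $\sigma_x^2(1-\Delta)$ is the least squares error of estimating $X$ by a multiple of $Y$.
The second is $1-z\le-\log z$.
The stated $a$ and $s=1/((1-\Delta)\E[|Y|^2])$ give $\beta=\E[X\overline Y]/\E[|Y|^2]$ and $v=\sigma_x^2(1-\Delta)$, so both become equalities.
\end{IEEEproof}

\section{Achievable Rate Under Symmetric Quantization}

For a symmetric quantizer $q$, define
\begin{align}\label{gamma}
\gamma:=\min_{c\in\mathbb R}\E\left[(T-c\,q(T))^2\right]=1-\frac{(\E[Tq(T)])^2}{\E[q(T)^2]}.
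\end{align}
The next result is \cite[Theorem 2]{ZPZ}.
Its second assertion identifies (\ref{gamma}) with the parameter used there.
The proof is the Gaussian regression behind Bussgang's theorem; see, e.g., \cite{DB21}.

\textbf{Theorem 2}:
\emph{For the channel (\ref{channel}) with any symmetric quantizer,}
\begin{align}\label{rate}
\GMI=\log(1+\SNR)-\log(1+\gamma\,\SNR).
\end{align}
\emph{Moreover, $\gamma=1-\mathcal A^2/\mathcal B$, where}
\begin{align}
\mathcal A=\sqrt{2\pi}\sum_{k=1}^Ky_k\left(\phi(\ell_{k-1})-\phi(\ell_k)\right),\qquad
\mathcal B=\pi\sum_{k=1}^Ky_k^2\left(Q(\ell_{k-1})-Q(\ell_k)\right).
\end{align}

\begin{IEEEproof}
Let $\kappa=\overline h\sigma_x^2/(2\sigma_v^2)$.
The variables $X-\kappa V$ and $V$ are jointly circularly symmetric Gaussian and uncorrelated, hence independent.
Since $Y$ is a function of $V$, and $T_1,T_2$ are independent with mean zero,
\begin{align}
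\E[X\overline Y]=\kappa\,\E[V\overline Y]=2\kappa\sigma_v\E[Tq(T)],\qquad \E[|Y|^2]=2\,\E[q(T)^2].
\end{align}
Thus $\Delta=(1-\gamma)\SNR/(1+\SNR)<1$, and Proposition 1 gives (\ref{rate}).
Integrating over each cell, with $t\phi(t)=-\phi'(t)$, gives $\E[Tq(T)]=\sqrt{2/\pi}\,\mathcal A$ and $\E[q(T)^2]=(2/\pi)\mathcal B$, which proves the second assertion.
\end{IEEEproof}

\section{The Optimal Uniform Quantizer}

Write $\gamma(\ell)$ for the value of (\ref{gamma}) when $q=q_\ell$.
The minimum in (\ref{gamma}) is attained only at
\begin{align}\label{cl}
c_\ell=\frac{\E[Tq_\ell(T)]}{\E[q_\ell(T)^2]}>0.
\end{align}
The equation $c_\ell=1$ says that the error $q_\ell(T)-T$ is orthogonal to the output $q_\ell(T)$.

\subsection{Orthogonality Is Necessary for Both Criteria}

\textbf{Lemma 3}:
\emph{Let $K\ge2$. For every $\ell>0$,}
\begin{align}\label{chain}
\mse(c_\ell\ell)\le\gamma(\ell)\le\mse(\ell),
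\end{align}
\emph{and both inequalities are strict if $c_\ell\ne1$.}

\begin{IEEEproof}
The right-hand inequality and its strictness follow by taking $c=1$ in (\ref{gamma}).

For the left-hand one, put $c=c_\ell$.
For $t\neq0$, the number $c\,q_\ell(t)$ is a level of $q_{c\ell}$, and $q_{c\ell}(t)$ is a nearest such level to $t$.
Hence
\begin{align}\label{pointwise}
(t-q_{c\ell}(t))^2\le(t-c\,q_\ell(t))^2,
\end{align}
and we take expectations.
If $c\ne1$ and $t$ lies strictly between $\ell$ and $c\ell$, then exactly one of $q_{c\ell}(t)$ and $c\,q_\ell(t)$ equals $c\ell/2$, because $K\ge2$.
The nearest level is unique for all but finitely many $t$, so (\ref{pointwise}) is strict on a set of positive probability.
\end{IEEEproof}

\subsection{Orthogonality Determines the Step Size}

\textbf{Lemma 4}:
\emph{There is a strictly increasing function $G$ on $(0,\infty)$ such that $1-c_\ell$ has the sign of $G(\ell)$.
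In particular, $c_\ell=1$ for at most one $\ell$.}

\begin{IEEEproof}
Let $u=q_1$, and define
\begin{align}\label{w}
w(t)=u(t)\left(\frac14-(t-u(t))^2\right),\qquad t>0.
\end{align}
The rounding error $|t-u(t)|$ is at most $\frac12$ for $t\le K$ and exceeds $\frac12$ for $t>K$.
Hence
\begin{align}\label{sign}
w\ge0\ \text{ on }(0,K],\qquad w<0\ \text{ on }(K,\infty).
\end{align}
The rounding error tends to $\frac12$ as $t\downarrow0$ and on both sides of each threshold, so $w$ is continuous and $w(0+)=0$.
Between thresholds, $u$ is constant and $w'=2u\,(u-t)$.
Using symmetry, substituting $T=\ell t$, and integrating by parts, we obtain
\begin{align}\label{parts}
\E\left[q_\ell(T)(q_\ell(T)-T)\right]
=\ell^3\int_0^\infty w'(t)\,\phi(\ell t)\dd t
=\ell^5\int_0^\infty t\,w(t)\,\phi(\ell t)\dd t.
\end{align}
There is no boundary term at infinity, since $w$ grows only quadratically.
The left side of (\ref{parts}) is $(1-c_\ell)\E[q_\ell(T)^2]$.
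The right side is $\ell^5\phi(K\ell)G(\ell)$, where
\begin{align}\label{G}
G(\ell)=\int_0^\infty t\,w(t)\,e^{\ell^2(K^2-t^2)/2}\dd t.
\end{align}
As $\ell$ grows, the exponential increases for $t<K$, where $w\ge0$, and strictly decreases for $t>K$, where $w<0$.
So $G$ is strictly increasing.
\end{IEEEproof}

\subsection{The Consistency Theorem}

The following is \cite[Theorem 8]{ZPZ}.

\textbf{Theorem 5}:
\emph{Consider the channel (\ref{channel}) with $\SNR>0$ and a uniform quantizer of resolution $b>1$, that is, $K\ge2$.}
\begin{itemize}
\item
\emph{The GMI has exactly one maximizing loading factor, the MSE has exactly one minimizing loading factor, and the two have the same value $L^*=K\ell^*$.}
\item
\emph{For every $\ell>0$ we have $0<\mmse=\gamma(\ell^*)\le\gamma(\ell)$, and the maximum of the GMI is}
\begin{align}\label{optrate}
\GMI^*=\log(1+\SNR)-\log(1+\mmse\cdot\SNR).
\end{align}
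\end{itemize}

\begin{IEEEproof}
The function $\mse(\ell)=\E[\min_{1\le k\le K}(|T|-(k-\frac12)\ell)^2]$ is continuous on $[0,\infty)$, equals $1$ at $\ell=0$, and tends to infinity with $\ell$.
It takes a value below $1$, since $\mse(c_1)\le\gamma(1)<1$.
It therefore attains its minimum at some $\ell^*>0$.
This minimum is positive, because $T$ has a density and $q_{\ell^*}$ takes finitely many values.

By Lemma 3,
\begin{align}\label{final}
\mmse\le\gamma(\ell)\le\mse(\ell)\qquad\text{for all }\ell>0,
\end{align}
with both inequalities strict unless $c_\ell=1$.
At $\ell=\ell^*$ the two ends of (\ref{final}) are equal, so $\gamma(\ell^*)=\mmse$ and $c_{\ell^*}=1$.
At every other $\ell$, Lemma 4 gives $c_\ell\ne1$, and so $\mmse<\gamma(\ell)<\mse(\ell)$.
Thus $\ell^*$ is the unique minimizer of both $\gamma$ and $\mse$.
By (\ref{rate}), the GMI is a strictly decreasing function of $\gamma$, and the remaining claims follow.
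\end{IEEEproof}

\emph{Remark}:
Since $c_\ell=\sqrt{\pi/2}\,\mathcal A/\mathcal B$, the equation $c_\ell=1$ is the optimality condition $\mathcal A/\mathcal B=\sqrt{2/\pi}$ of \cite{ZPZ}.
The hypothesis $K\ge2$ was used only for the strictness of the left-hand inequality in (\ref{chain}).
It cannot be dropped, because for $K=1$ we have $\gamma(\ell)=1-2/\pi$ for all $\ell$.

\section{Discussions on Consequences and Extensions}

\subsection{The Rate on Either Side of the Optimum}

The proof in \cite{ZPZ} also shows that $L^*$ is the only stationary point of the rate.
Lemma 4 gives this too, still without convexity.

\textbf{Corollary 6}:
\emph{For $K\ge2$, both $\gamma'(\ell)$ and $\mse'(\ell)$ have the sign of $\ell-\ell^*$.
Hence, for $\SNR>0$, the GMI is strictly increasing for $L<L^*$ and strictly decreasing for $L>L^*$.}

\begin{IEEEproof}
See Appendix A.
\end{IEEEproof}

\subsection{Mid-Tread Quantizers and Other Inputs}

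The argument of Sec. IV does not depend on the parity of the number of levels, and it uses little of the Gaussian density.

\textbf{Proposition 7}:
\emph{Let $T$ have unit variance and a density proportional to $e^{-\lambda|t|^\nu}$, where $\lambda,\nu>0$.
Let $q_\ell$ round to the nearest of $M\ge3$ levels that are spaced by $\ell$ and placed symmetrically about zero.
Then $\mse(\ell)$ and $\gamma(\ell)$ have the same unique minimizer and the same minimum.}

\begin{IEEEproof}
See Appendix B.
\end{IEEEproof}

For odd $M$, the quantizer is a symmetric quantizer with $y_1=0$, so Theorem 2 applies to it.
Taking $\nu=2$ therefore extends Theorem 5 to mid-tread receivers, for which the MSE is not convex \cite{NN18}.
In this case the uniqueness of the MSE minimizer is already contained in \cite{vonBerg}.
For $\nu\ne2$, Proposition 7 concerns source quantization only.

\section{Concluding Remarks}

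The rate and the MSE select the same uniform quantizer because a rescaled uniform grid is again a uniform grid, and rounding to the nearest level is the best use of any grid.
The selected quantizer is unique because the function $w$ changes sign only at the edge of the quantization range.
The argument does not prove convexity of the MSE, and we have not revisited the high-resolution asymptotics in \cite{ZPZ,HN01}.
As in \cite{ZPZ}, the passage from $\gamma$ to an achievable rate requires a Gaussian codebook.

\appendices

\section{Proof of Corollary 6}

The calculation is a two-variable form of the one in \cite[Appendix D]{ZPZ}.
Let $F(\ell,d)=\E[(T-d\,u(T/\ell))^2]$, the MSE with threshold spacing $\ell$ and level spacing $d$.
This function is smooth on $(0,\infty)^2$.
It is quadratic in $d$ with its minimum at $d=c_\ell\ell$, and it depends on $\ell$ only through the ends of the cells.
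Hence
\begin{align}
\frac{\partial F}{\partial d}&=2(d-c_\ell\ell)\,\E[u(T/\ell)^2],\\
\frac{\partial F}{\partial\ell}&=2\sum_{k=1}^{K-1}k\phi(k\ell)\left[\left(k\ell-(k-\tfrac12)d\right)^2-\left(k\ell-(k+\tfrac12)d\right)^2\right]
=4d(\ell-d)\sum_{k=1}^{K-1}k^2\phi(k\ell).
\end{align}
Since $\mse(\ell)=F(\ell,\ell)$ and $\gamma(\ell)=F(\ell,c_\ell\ell)$, and $c_\ell$ is smooth in $\ell$, the chain rule gives
\begin{align}
\mse'(\ell)=2\ell(1-c_\ell)\,\E[u(T/\ell)^2],\qquad
\gamma'(\ell)=4c_\ell\ell^2(1-c_\ell)\sum_{k=1}^{K-1}k^2\phi(k\ell).
\end{align}
Both have the sign of $1-c_\ell$.
By Lemma 4 and $c_{\ell^*}=1$, this is the sign of $\ell-\ell^*$.
The statement on the GMI follows from (\ref{rate}).

\section{Proof of Proposition 7}

Let $f$ be the density of $T$, and let $u=q_1$.
Since $f$ is positive and $tq_\ell(t)\ge0$, with strict inequality for large $|t|$, we again have $c_\ell>0$ and $\gamma(\ell)<1$.

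The pointwise bound (\ref{pointwise}) is unchanged.
Let $\tau$ be the smallest positive threshold of $u$, which is $1$ for even $M$ and $\frac12$ for odd $M$.
If $t$ lies strictly between $\tau\ell$ and $\tau c\ell$, exactly one of $q_{c\ell}(t)$ and $c\,q_\ell(t)$ is the smallest nonnegative level of $q_{c\ell}$.
So Lemma 3 holds.

The function $w$ in (\ref{w}) is again continuous with $w(0+)=0$; for odd $M$ it vanishes on $(0,\frac12)$.
It satisfies (\ref{sign}) with $M/2$ in place of $K$.
The density $f$ is absolutely continuous, and $f'(t)=-\lambda\nu t^{\nu-1}f(t)$ for $t>0$.
Integration by parts as in (\ref{parts}) gives
\begin{align}
(1-c_\ell)\,\E[q_\ell(T)^2]
=\lambda\nu\,\ell^{3+\nu}f(M\ell/2)\int_0^\infty t^{\nu-1}w(t)\,e^{\lambda\ell^\nu\left((M/2)^\nu-t^\nu\right)}\dd t.
\end{align}
The integral is strictly increasing in $\ell$ for the same reason as (\ref{G}), so Lemma 4 holds.

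Finally, $\mse$ is continuous, tends to $1$ as $\ell\to0$, and takes a value below $1$.
As $\ell\to\infty$, it tends to infinity for even $M$, and to $1$ for odd $M$ by dominated convergence.
It therefore attains its minimum on $(0,\infty)$, and the argument following (\ref{final}) applies without change.

\end{document}
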